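\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sT}{\mathcal T}
\newcommand{\sW}{\mathcal W}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Star}{\mathsf{Star}}
\DeclareMathOperator{\df}{def}

\title[Non-uniqueness times for infinite geodesics]{Non-uniqueness times for infinite geodesics in dynamical last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dynamical exponential last passage percolation, every weight is resampled at rate one. At a fixed time, all semi-infinite geodesics with a given direction coalesce, and no direction carries three geodesics that pairwise fail to coalesce. We show that almost surely both statements hold at all times simultaneously. The first is a critical case: a first moment calculation predicts a set of exceptional times of dimension exactly $0$. We also show that the times when coalescence fails for some direction in a set $E$ have Hausdorff dimension at most $\dim E$.
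\end{abstract}

\maketitle

\section{Introduction}

Many models in the KPZ (Kardar-Parisi-Zhang) universality class are defined by a random optimization problem whose optimizer is almost surely unique. When the model evolves, uniqueness can fail at exceptional times. For example, Johansson \cite{Joh03} conjectured, and Corwin and Hammond \cite{CH} proved, that the parabolic Airy process has a unique maximizer. Corwin, Hammond, Hegde, and Matetski \cite{CHHM} found times when the KPZ fixed point has several. Dauvergne \cite{Dau} then showed that the times with $k$ maximizers have dimension $(4-k)/3$ for $k=2,3,4$, and that there are never five. The case $k=4$ is critical, and the covering argument of \cite{Dau} cannot tell whether such times exist.

In those works the evolving parameter is the time of the growth process. This paper asks the same questions when the noise itself evolves and the optimizer is an infinite geodesic. Here the most basic question is already the critical one, and we settle it.

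Let $\om^t=(\om^t_z)_{z\in\Z^2}$, $t\ge0$, be \textbf{dynamical exponential last passage percolation}. The weights $\om^0_z$ are independent exponential variables of mean $1$, and each is replaced by an independent copy at the rings of its own rate one Poisson clock. The weight of an up-right lattice path is the sum of the weights at its vertices. The passage time $T^t(p,q)$ is the largest weight in $\om^t$ of a path from $p$ to $q$, and a path attaining it is a \textbf{geodesic}. Almost surely, geodesics are unique for all $p,q,t$, since the weights in a finite box change only finitely often in bounded time.

\subsection{Coalescence and non-uniqueness times}

A \textbf{ray} is a semi-infinite up-right path whose finite segments are all geodesics. It has \textbf{direction} $\xi\in(0,\infty)$ if $x/y\to\xi$ along its vertices $(x,y)$. Two rays \textbf{coalesce} if they eventually agree. By uniqueness of geodesics, two rays that do not coalesce are eventually disjoint.

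At a fixed time, rays are well understood. Following the approach of Newman and Licea \cite{New,LN}, Ferrari and Pimentel \cite{FP} and Coupier \cite{Cou} showed that for each fixed $\xi$, almost surely all rays with direction $\xi$ coalesce. This fails on a random countable dense set of directions. Even in those directions there are only two coalescing families, by \cite{Cou} and the work of Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS}.

In analogy with \cite{Dau}, for $E\subset(0,\infty)$ define the \textbf{non-uniqueness times}
\begin{multline*}
\sT_{\ge j}(E)=\{t\ge0:\text{ for some }\xi\in E,\ \om^t\text{ has $j$ rays with direction $\xi$,}\\ \text{no two of which coalesce}\}.
\end{multline*}
To guess the size of these sets, fix a window of directions of width $\de$. Whether a geodesic heads into this window is decided at distance $n=\de^{-3}$. Geodesics of length $n$ change on the time scale $n^{-1/3}=\de$, see \cite{GH,ADS}. So a unit of time offers about $1/\de$ attempts. In each attempt, two disjoint rays from near the origin enter the window with probability of order $\de$. The expected number of successes neither grows nor decays as $\de\to0$, just as for four maximizers in \cite{Dau}. Our main theorem shows that there are nevertheless no exceptional times.

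\begin{theorem}\label{T:main}
Fix $\xi\in(0,\infty)$ and $E\subset(0,\infty)$. The following hold almost surely.
\begin{enumerate}[label=\arabic*.]
\item $\sT_{\ge2}(\{\xi\})=\emptyset$. More generally, $\sT_{\ge2}(E)=\emptyset$ if $E$ has zero Hausdorff measure for the gauge function $1/\log(1/\de)$.
\item $\dim\sT_{\ge2}(E)\le\dim E$.
\item $\sT_{\ge3}((0,\infty))=\emptyset$.
\end{enumerate}
\end{theorem}

Thus the geodesic tree and the Busemann function in a given direction are defined at every time, and not only at almost every time.

\begin{corollary}\label{C:busemann}
Fix $\xi\in(0,\infty)$. Almost surely, for every $t\ge0$ there is exactly one ray with direction $\xi$ from each vertex. Moreover, for all $t\geq 0$ and $p,q\in\Z^2$, the difference $T^t(p,v)-T^t(q,v)$ converges as $v\to\infty$ in direction $\xi$.
\end{corollary}

The proof is quantitative. Say that $\om^t$ has a \textbf{$(\xi,\de)$-fork} if two rays from the origin take different first steps and have directions in $[\xi-\de,\xi+\de]$. At a fixed time this is, up to a null set, the event that the competition interface of \cite{FP} has its direction in this window. Its probability is of order $\de$.

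\begin{theorem}\label{T:fork}
For every $\ka\ge1$ there is $C$ such that for all $\xi\in[\ka^{-1},\ka]$, $\de\in(0,1/2)$ and $\tau>0$,
\begin{align*}
\P(\om^t\text{ has a $(\xi,\de)$-fork for some }t\le\tau)&\le C(\de+\tau),\\
\P(\om^t\text{ has a $(\xi,\de)$-fork for some }t\le1)&\le C/\log(1/\de).
\end{align*}
\end{theorem}

We do not prove matching lower bounds. In particular, we expect but do not show that equality holds in Theorem \ref{T:main}.2 for compact $E$. The argument uses the exact solvability of exponential weights, and it gives no new information about the KPZ fixed point itself.

\subsection{Proof sketch}

The upper bounds in \cite{Dau} combine a modulus of continuity in time with an estimate on near-ties at a fixed time. A modulus of continuity loses logarithms, which is fatal at criticality. We proceed instead in two steps.
\begin{enumerate}[label=(\roman*)]
\item Let $D$ be the Euclidean distance from $\om^0$ to the set of exceptional environments. If $\P(D\le r)\le Cr^2$ for small $r$, then the dynamics misses this set. The reason is the same one for which planar Brownian motion misses points.
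\item If $D\le r$, then $\om^0$ contains disjoint paths that are optimal up to an error of order $r\sqrt\ell$ over every distance $\ell$. We show that for two paths in a fixed direction this has probability $O(r^2)$, with no logarithmic loss.
\end{enumerate}

For (ii), we aim geodesics at many directions at once. For two neighbouring directions, define the \emph{gap} as the weight lost by forcing their geodesics to be disjoint. The RSK correspondence shows that these gaps are independent exponential variables, with rates comparable to the spacing of the directions. Two disjoint near-optimal paths in direction $\xi$ force, for every $\ell$, a gap of size $O(1+r\sqrt\ell)$ within about $\ell^{-1/3}$ of $\xi$. We use this for $\ell\le n=r^{-6}$. One gap of size $O(1)$ within $n^{-1/3}$ of $\xi$ meets all of these demands, and this has probability of order $n^{-1/3}=r^2$. Switching to another gap at scale $\ell$ costs a further factor of about $(\ell/n)^{1/6}$. These factors are summable over geometric scales, so only a constant is lost.

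Three paths force three small gaps at every scale, once we include gaps of a second kind. That case is not critical.

\subsection{Some related work}

Exceptional times for resampling dynamics were first studied in percolation \cite{HPS}, where they do exist at criticality on the triangular lattice \cite{SS,GPS}. For last passage percolation, the time scale $n^{-1/3}$ was identified by Ganguly and Hammond \cite{GH}, see also \cite{ADS,AHT}. The idea of viewing a perturbed geodesic as a near-optimal path in the original environment is central in \cite{GH}.

The closest work is Bhatia's on bi-infinite geodesics. In the present model, he proved a lower bound of order $1/\log n$ for the probability that a geodesic of length $n$ with free endpoints ever visits the origin in unit time \cite{Bha1}. For dynamical Brownian last passage percolation, he showed that rays have directions at all times \cite{Bha2}. He also showed that the times with a nontrivial bi-infinite geodesic have dimension $0$, and that there are none for a fixed non-axial direction \cite{Bha3}. We know of no earlier result on coalescence or uniqueness of rays at all times.

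Several of our tools are known. Step (i) is classical potential theory \cite{FOT}. The independence of the gaps is a form of Burke's theorem, with close relatives in \cite{BBO,FS,BEMSS}. Disjointness gaps are used to study geodesic networks in the directed landscape in \cite{DP}, and the static analogue of Theorem \ref{T:main}.3 for the landscape is due to Busani \cite{Bus}. Our straightness estimate adapts the arguments of \cite{New,BSS} to near-optimal paths.

\subsection{Brief outline of the paper}

Section \ref{S:prelim} collects tail bounds and carries out step (i). Section \ref{S:straight} shows that near-optimal paths are straight, and Section \ref{S:gaps} studies the gaps. Sections \ref{S:two} and \ref{S:three} carry out step (ii) for two and three paths. Section \ref{S:proofs} deduces the results above.

\section{Preliminaries}\label{S:prelim}

Throughout, $\om=\om^0$, and directions lie in $[\ka^{-1},\ka]$ for a fixed $\ka$, which we enlarge when convenient. Constants $C,c>0$ may change from line to line. They depend only on $\ka$ and, where it appears, on the parameter $L$ below.

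\subsection{Paths and passage times}

A \textbf{path from level $s$ to level $u$} is a nondecreasing function $\pi:\{s,\dots,u\}\to\Z$. It represents the up-right path which, in each row $v\in[s,u)$, occupies the sites $(x,v)$ with $\pi(v)\le x\le\pi(v+1)$. Its weight $\om(\pi)$ is a sum of functions of the individual values $\pi(v)$. Therefore
\begin{equation}\label{E:modular}
\om(\pi\wedge\sigma)+\om(\pi\vee\sigma)=\om(\pi)+\om(\sigma).
\end{equation}
We write $\pi\prec\sigma$ if $\pi(v+1)<\sigma(v)$ in every common row $v$. This says that the paths are disjoint, with $\pi$ on the left.

Let $G(x,s;y,u)$ be the largest weight of a path with $\pi(s)=x$ and $\pi(u)=y$. It depends only on the rows in $[s,u)$. The \textbf{deficit} of a path is $\df(\pi)=G(\pi(s),s;\pi(u),u)-\om(\pi)$. Set $g(x,\ell)=(\sqrt x+\sqrt\ell)^2$.

\begin{prop}[\cite{Joh00,LR,BGZ}]\label{P:tails}
For all $x\ge0$, $\ell\ge1$ and $\la\ge0$,
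\begin{equation}\label{E:weak}
\P\big(|G(0,0;x,\ell)-g(x,\ell)|\ge\la\sqrt{x+\ell}\big)\le Ce^{-c\la}.
\end{equation}
If $I,I'$ are intervals of length at most $\ell^{2/3}$ with $(y-x)/\ell\in[\ka^{-1},\ka]$ for all $x\in I$, $y\in I'$, then
\begin{equation}\label{E:strong}
\P\Big(\max_{x\in I,\,y\in I'}|G(x,0;y,\ell)-g(y-x,\ell)|\ge\la\ell^{1/3}\Big)\le Ce^{-c\la}.
\end{equation}
\end{prop}

For $\la\le\sqrt{x+\ell}$, \eqref{E:weak} is a weak form of \cite[Theorem 2]{LR}, via the identification of $G$ with a Laguerre eigenvalue in \cite{Joh00}. It extends to larger $\la$ by monotonicity and a union bound over paths. The bound \eqref{E:strong} is a weak form of the parallelogram estimates \cite[Theorems 4.1 and 4.2]{BGZ}, applied to parallelograms containing the two segments.

\begin{lemma}\label{L:shape}
Let $s<u$, $\ell=u-s$ and $K\ge1$. With probability at least $1-Ce^{-cK}-Ce^{-c\ell^{1/6}}$, for all $x\le y$ we have
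\[
|G(x,s;y,u)-g(y-x,\ell)|\le K\ell^{1/3}+\Delta\ell^{-1/3},\qquad\text{where }\Delta=|x-\xi s|+|y-\xi u|.
\]
\end{lemma}

\begin{proof}
We may assume $\ell$ is large. First consider pairs with $\Delta\le\xi\ell/4$. Tile the two levels by intervals of length $\ell^{2/3}$, numbered from $\xi s$ and $\xi u$. Apply \eqref{E:strong} to the intervals numbered $i,i'$ with $\la=K+(|i|+|i'|-2)^+$, and sum over $i,i'$. If instead $\Delta>\xi\ell/4$, then $\Delta\ell^{-1/3}\ge c\Delta^{1/6}\sqrt{y-x+\ell}$. Summing \eqref{E:weak} over all such pairs gives $Ce^{-c\ell^{1/6}}$.
\end{proof}

We also need the concavity of $g$. For $0\le z\le y$, $y>0$ and $0<u<v$,
\begin{equation}\label{E:concave}
g(y,v)-g(z,u)-g(y-z,v-u)\ge\tfrac14v^{1/2}y^{-3/2}(z-uy/v)^2.
\end{equation}
Indeed, with $\zeta=z/y$ and $\eta=u/v$, the left side is $\sqrt{yv}\,[(\sqrt\zeta-\sqrt\eta)^2+(\sqrt{1-\zeta}-\sqrt{1-\eta})^2]$.

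\subsection{Hitting estimates}

\begin{lemma}\label{L:hit}
Let $\Lambda\subset\Z^2$ be finite, and let $A\subset[0,\infty)^\Lambda$ be closed and nonempty. Let $D$ be the Euclidean distance from $\om|_\Lambda$ to $A$, and let $H$ be the first time that $\om^t|_\Lambda\in A$.
\begin{enumerate}[label=(\roman*)]
\item For all $r,\tau>0$, we have $\P(H\le\tau)\le e(1+4\tau r^{-2})\,\P(D\le r)$.
\item Suppose that $r_0\le3/4$ and $\P(D\le r)\le Br^2$ for all $r\in[r_0,1]$. Then $\P(H\le1)\le CB/\log(1/r_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generator of the dynamics on $\Lambda$ is the bounded self-adjoint operator $\mathcal G=\sum_{z\in\Lambda}(\E_z-I)$, where $\E_z$ integrates out $\om_z$. Consider the inner product $\langle f,h\rangle=\E[f(h-\tau\mathcal Gh)]$, and let $h(\om)=\E_\om e^{-H/\tau}$. Then $h=1$ on $A$, and conditioning on the first update gives $h=\tau\mathcal Gh$ off $A$. So if $f=1$ on $A$, then
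\[
\langle f,h\rangle=\langle h,h\rangle=\langle1,h\rangle=\E h.
\]
By Cauchy-Schwarz, $\E h\le\langle f,f\rangle=\E f^2+\tau\sum_z\E\operatorname{Var}_zf$. The exponential distribution satisfies a Poincar\'e inequality with constant $4$. Hence for Lipschitz $f$,
\[
\P(H\le\tau)\le e\,\E h\le e\,(\E f^2+4\tau\,\E|\nabla f|^2).
\]
The function $D$ is $1$-Lipschitz. For (i), take $f=(1-D/r)^+$. For (ii), take $f=1\wedge(\log D/\log r_0)^+$. Then both $f^2$ and $|\nabla f|^2$ are at most
\[
\mathbf 1(D\le r_0)+(\log r_0)^{-2}D^{-2}\,\mathbf 1(r_0\le D\le1).
\]
Splitting $[r_0,1]$ dyadically gives $\E[D^{-2};r_0\le D\le1]\le CB\log(1/r_0)$.
\end{proof}

\subsection{Stars}

For $L,r\ge0$, an \textbf{$(L,r)$-star} with $j$ arms and height $N$ is a family of paths $\pi_1\prec\dots\prec\pi_j$ from level $0$ to level $N$, with $\pi_p(0)=p-1$, such that
\begin{equation}\label{E:star}
G(0,0;\pi_p(u),u)-\om(\pi_p|_{[0,u]})\le L+r\sqrt{2(u+\pi_p(u))}
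\end{equation}
for all $p$ and all $1\le u\le N$. By superadditivity, the right side also bounds $\df(\pi_p|_{[s,u]})$ for every $s<u$. Let $\Star_j(L,r,\xi,\de,N)$ be the event that there is such a star with $|\pi_p(N)-\xi N|\le\de N$ for all $p$. This is a closed set, and it depends on finitely many weights.

A path from $(0,0)$ to $(y,u)$ has $u+y$ vertices. So by Cauchy-Schwarz,
\begin{equation}\label{E:perturb}
\text{if }\|\om-\om'\|_2\le r,\text{ every $(L,0)$-star for $\om'$ is an $(L,r)$-star for $\om$.}
\end{equation}

\section{Straightness}\label{S:straight}

\begin{lemma}\label{L:straight}
Let $0\le s\le\ell/8$ be integers and let $1\le K\le\ell^{1/6}$. There is an event of probability at least $1-Ce^{-cK}$, depending only on the rows $v\ge s$, on which the following holds. Suppose $N\ge\ell^2$ and $\pi$ is a path from level $s$ to level $N$ with
\begin{enumerate}[label=(\alph*)]
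\item $|\pi(s)-\xi s|\le7K\ell^{2/3}$,
\item $\df(\pi|_{[s,u]})\le K\ell^{-1/6}\sqrt{u+|\pi(u)|}$ for all $u\in[\ell,N]$,
\item $|\pi(N)-\xi N|\le2\ell^{-1/3}N$.
\end{enumerate}
Then $|\pi(\ell)-\pi(s)-\xi(\ell-s)|\le K\ell^{2/3}/2$.
\end{lemma}

We call this event $\mathsf{Str}(\xi,s,\ell,K)$.

\begin{proof}
We may assume that $K$, and hence $\ell$, is large. For a given $N$, list the levels $\ell,2\ell,4\ell,\dots$ that are at most $N/2$, followed by $N$. For consecutive levels $u<v$ in the list, require the conclusion of Lemma \ref{L:shape} for the pairs $(s,u)$, $(u,v)$ and $(s,v)$, with parameter $K(v/\ell)^{1/3}$. Let $\mathsf{Str}$ be the event that this holds for all $N\ge\ell^2$. The steps with $v=2u$ fail with total probability at most $Ce^{-cK}$. The steps with $v=N$ fail with total probability at most $\sum_{N\ge\ell^2}Ce^{-cN^{1/6}}\le Ce^{-cK}$.

Put $a_u=\pi(u)-\xi u$ and $\sigma_u=|a_u-a_s|/(u-s)$. By (a) and (c), $\sigma_N\le3\ell^{-1/3}$. We show by downward induction that $\sigma_u\le K\ell^{-1/3}/2$ for every level in the list. At $u=\ell$ this gives the lemma.

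Suppose the bound holds at $v$, and let $u$ be the preceding level. Then $|a_s|+|a_v|\le CKu\ell^{-1/3}$ and $|\pi(s)|+|\pi(v)|\le Cu$. Let $w$ be the horizontal distance at level $u$ between $\pi$ and the chord from $(\pi(s),s)$ to $(\pi(v),v)$. By (b),
\[
G(\pi(s),s;\pi(v),v)-G(\pi(s),s;\pi(u),u)-G(\pi(u),u;\pi(v),v)\le CK\ell^{-1/6}u^{1/2}.
\]
Replace each $G$ by $g$ using Lemma \ref{L:shape}, and apply \eqref{E:concave}. Since $\ell^{-1/6}u^{1/2}\le u^{2/3}\ell^{-1/3}$, we get
\[
w^2/u\le CKu^{2/3}\ell^{-1/3}+Cwu^{-1/3}.
\]
Hence $w\le C\sqrt K\,u^{5/6}\ell^{-1/6}$, and so $\sigma_u\le\sigma_v+C\sqrt K(u\ell)^{-1/6}$. Summing these inequalities from $N$ down to $u$ gives $\sigma_u\le C\sqrt K\ell^{-1/3}$. This is at most $K\ell^{-1/3}/2$ for large $K$.
\end{proof}

\begin{corollary}\label{C:alltimes}
Fix $\ka,\tau$. Almost surely there is $\ell_0$ such that for all $t\le\tau$, $\ell\ge\ell_0$ and $N\ge\ell^2$, every geodesic $\pi$ in $\om^t$ from $(0,0)$ to level $N$ with $\pi(N)/N\in[\ka^{-1},\ka]$ satisfies
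\[
|\pi(\ell)/\ell-\pi(N)/N|\le\ell^{-1/6}.
\]
\end{corollary}

\begin{proof}
Fix a large $\ell$ and $N'\ge\ell^2$. Let $A$ be the closed set of environments in which some geodesic with $N\in[\ell^2,N']$ violates the bound. If $\om$ is within distance $\ell^{-1/6}$ of $A$, then as in \eqref{E:perturb} that geodesic satisfies (b) in $\om$, with $s=0$ and $K=\ell^{1/6}$. So $\mathsf{Str}(\xi,0,\ell,\ell^{1/6})$ fails for some $\xi$ in an $\ell^{-1/3}$-net of $[\ka^{-1},\ka]$. By Lemma \ref{L:hit}(i), the set $A$ is hit by time $\tau$ with probability at most $C(1+\tau)\ell^{2/3}e^{-c\ell^{1/6}}$. Let $N'\to\infty$ and apply the Borel-Cantelli lemma.
\end{proof}

\section{The gaps}\label{S:gaps}

Fix directions $\theta_1>\dots>\theta_k$, and set $\rho_a=1+\theta_a^{-1/2}$, so that $1<\rho_1<\dots<\rho_k$. Fix a height $N$ and a width $W\ge N+k$. We build an environment on the columns $0,\dots,W$. Its rows $0,\dots,N-1$ are those of $\om$. For $1\le a\le k$, row $N+a-1$ consists of new independent exponential variables of mean $\rho_a$. The last site of this row, $(W,N+a-1)$, is \textbf{sink $a$}.

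For a set $S$ of $j$ sinks, let $Z(S)$ be the largest total weight of $j$ disjoint paths from the sites $(0,0),\dots,(j-1,0)$ to $S$, and put $Z(\emptyset)=0$. A family attaining $Z(S)$ is an \textbf{optimizer}. By planarity, paths that start further left end at higher sinks. For distinct sinks $a,b,d$, define
\begin{align*}
\Ga(a,d)&=Z(a)+Z(d)-Z(a,d),\\
\Ga_b(a,d)&=Z(a,b)+Z(b,d)-Z(a,b,d)-Z(b).
\end{align*}
The \textbf{gaps} are the random variables
\[
X_p=\Ga(p,p+1),\qquad Y_q=\Ga_q(q-1,q+1).
\]
The \textbf{gaps in $[a,d]$} are the $X_p$ with $a\le p<d$ and the $Y_q$ with $a<q<d$.

\subsection{The law of the gaps}

We use the RSK correspondence in its piecewise linear, volume preserving form, see \cite{OSZ,DW}. Consider an array with $M$ rows and columns $0,\dots,W$, where $W\ge M$. For $1\le j\le m\le M$, let $\la^{(m)}_1+\dots+\la^{(m)}_j$ be the largest weight of $j$ disjoint paths from $(0,0),\dots,(j-1,0)$ to $(W,m-j),\dots,(W,m-1)$. These numbers interlace:
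\[
\la^{(m)}_j\ge\la^{(m-1)}_j\ge\la^{(m)}_{j+1}.
\]
Suppose the entries are independent, and those in the $m$th row are exponential with mean $\mu_m$. Then given $\la^{(M)}$, the law of $(\la^{(m)})_{m<M}$ has density proportional to
\begin{equation}\label{E:GT}
\exp\Big(-\sum_{m=1}^M\big(|\la^{(m)}|-|\la^{(m-1)}|\big)/\mu_m\Big)
\end{equation}
on the set of interlacing arrays. Here $|\la|$ is the sum of the entries of $\la$.

\begin{prop}\label{P:gaps}
The gaps are nonnegative. As $W\to\infty$, their joint law converges in total variation to that of independent exponential variables, where $X_p$ has rate $1/\rho_p-1/\rho_{p+1}$ and $Y_q$ has rate $1/\rho_{q-1}-1/\rho_{q+1}$.
\end{prop}

\begin{proof}
For $1\le a\le b\le k$, set
\[
\Lambda_{a,b}=\la^{(N+b)}_{b-a+1}=Z(a,\dots,b)-Z(a+1,\dots,b),
\]
and for $a<b$ set $Q_{a,b}=\Lambda_{a,b-1}-\Lambda_{a,b}$. Then $Q_{a,b}\ge0$ by interlacing, and $X_p=Q_{p,p+1}$, $Y_q=Q_{q-1,q+1}$.

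Condition on all entries of the array except the $\Lambda_{a,b}$ with $b<k$. The free entries are parametrized by the $Q_{a,d}$, through $\Lambda_{a,b}=\Lambda_{a,k}+\sum_{d>b}Q_{a,d}$. For $a\le b<k$, the coefficient of $\Lambda_{a,b}$ in the sum in \eqref{E:GT} is $1/\rho_b-1/\rho_{b+1}$. So the coefficient of $Q_{a,d}$ is $1/\rho_a-1/\rho_d$. Thus the $Q_{a,d}$ are independent exponential variables with these rates, conditioned on the remaining interlacing inequalities.

Each remaining inequality compares $\Lambda_{a,b}$ with $\Lambda_{a-1,b-1}$, or compares $\Lambda_{1,b}$ with an entry that is not one of the $\Lambda$'s. The number of rows is fixed. So by the law of large numbers, $\la^{(m)}_j/W$ converges to the $j$th largest of the first $m$ row means. In particular $\Lambda_{a,k}/W\to\rho_a$, and the entries other than the $\Lambda$'s are $W+o(W)$. Hence there is $\ep>0$ such that, with probability tending to $1$, the remaining inequalities hold whenever $\sum Q_{a,d}\le\ep W$. The conditioning is therefore on an event whose probability tends to $1$.
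\end{proof}

Since $1/\rho_a=\sqrt{\theta_a}/(1+\sqrt{\theta_a})$, the limiting rate of $X_p$ is comparable to $\theta_p-\theta_{p+1}$. The gaps in $[a,d]$ have total rate at most $C(\theta_a-\theta_d)$.

The next lemma says that the sinks select the directions $\theta_a$. From now on, $o(1)$ denotes a quantity that tends to $0$ when $W\to\infty$ and then $N\to\infty$, with all other parameters fixed.

\begin{lemma}\label{L:exit}
Fix $M,\ep>0$. With probability $1-o(1)$, every path $\pi$ from level $0$ to a sink $a$ whose weight is at least $Z(a)-M$ satisfies $|\pi(N)-\theta_aN|\le\ep N$.
\end{lemma}

\begin{proof}
Extend the new rows to all columns $z\ge0$, and let $V(z)$ be the sum of the first $z$ weights in the row of sink $a$. The largest weight of a path from $(z,N)$ to sink $a$ is $V(W+1)-V(z)+R_W(z)$, where
\[
0\le R_W(z)\le R(z):=\sup_{y\ge z}\big[G(z,N;y,N+a-1)-V(y)+V(z)\big].
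\]
Here $G$ refers to the new environment, and $R=0$ if $a=1$. The rows below that of sink $a$ have means less than $\rho_a$, and only polynomially many paths cross them. A Chernoff bound shows that the identically distributed variables $R(z)$ have an exponential tail. So almost surely $R(z)=o(z)$ and $V(z)=\rho_az+o(z)$.

Combine this with \eqref{E:weak}. For any $\ep'>0$, with probability $1-o(1)$ the following holds for all $z\le W$: the largest weight of a path from $(0,0)$ to sink $a$ with $\pi(N)=z$ is within $\ep'(z+N)$ of
\[
V(W+1)+g(z,N)-\rho_az=V(W+1)+(1+\sqrt{\theta_a})N-\theta_a^{-1/2}\big(\sqrt z-\sqrt{\theta_aN}\big)^2.
\]
Starting to the right of $(0,0)$ can only lower the weight. Taking $\ep'$ small gives the lemma.
\end{proof}

\subsection{Stars create small gaps}

\begin{lemma}\label{L:plucker}
Let $a<b<d$ be sinks.
\begin{enumerate}[label=(\roman*)]
\item $\Ga(a,d)=\min_{a\le p<d}X_p$.
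\item $Z(a)+Z(b,d)-Z(a,b,d)\ge X_p+Y_q$ for some $a\le p<q<d$.
\item $Z(a,b)+Z(d)-Z(a,b,d)\ge X_p+Y_q$ for some $a<q\le p<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each path the multiplicative weight $e^{\beta\om(\pi)}$, and let $P_S$ be the total weight of the disjoint families in the definition of $Z(S)$. By the Lindstr\"om-Gessel-Viennot lemma, $P_S$ is the minor with rows $\{0,\dots,|S|-1\}$ and columns $S$ of a single matrix, up to a sign that depends only on $|S|$. So for $a<b<d$ outside $S$ we have the Pl\"ucker relation
\[
P_{S\cup\{b\}}P_{S\cup\{a,d\}}=P_{S\cup\{a\}}P_{S\cup\{b,d\}}+P_{S\cup\{d\}}P_{S\cup\{a,b\}},
\]
see \cite{BFZ}. Take logarithms, divide by $\beta$, and let $\beta\to\infty$. With $S=\emptyset$ and $S=\{e\}$ this gives
\begin{equation}\label{E:min}
\Ga(a,d)=\Ga(a,b)\wedge\Ga(b,d),\qquad\Ga_e(a,d)=\Ga_e(a,b)\wedge\Ga_e(b,d).
\end{equation}
The first identity proves (i). Directly from the definitions,
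\begin{equation}\label{E:sym}
\begin{split}
\Ga_d(a,b)+\Ga(a,d)&=\Ga_b(a,d)+\Ga(a,b),\\
\Ga_a(b,d)+\Ga(a,d)&=\Ga_b(a,d)+\Ga(b,d).
\end{split}
\end{equation}
With \eqref{E:min}, these show that $\Ga_d(a,b)$ and $\Ga_a(b,d)$ are both at least $\Ga_b(a,d)$. We claim that
\begin{equation}\label{E:Y}
\Ga_b(a,d)\ge\min_{a<q<d}Y_q.
\end{equation}
This is trivial if $d-a=2$. If $d>b+1$, then
\[
\Ga_b(a,d)=\Ga_b(a,b+1)\wedge\Ga_b(b+1,d)\ge\Ga_b(a,b+1)\wedge\Ga_{b+1}(b,d),
\]
and the case $a<b-1$ is symmetric. So \eqref{E:Y} follows by induction on $d-a$.

The left side of (ii) equals $\Phi(a,b,d):=\Ga_b(a,d)+\Ga(a,b)$. We induct on $b-a$. If $\Ga_b(a,d)=\Ga_b(b-1,d)$, which includes the case $a=b-1$, then (i) and \eqref{E:Y} give (ii) with $p<b\le q$. Otherwise $\Ga_b(a,d)=\Ga_b(a,b-1)$ by \eqref{E:min}. The first identity in \eqref{E:sym}, applied to the triple $(a,b-1,b)$, then gives $\Phi(a,b,d)=\Phi(a,b-1,b)$. The induction hypothesis now applies.

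Finally, \eqref{E:min} and \eqref{E:sym} are unchanged when the order of the sinks is reversed. This reversal turns (ii) into (iii).
\end{proof}

\begin{lemma}\label{L:splice}
Let $\pi_1\prec\dots\prec\pi_j$ be paths from level $0$ to level $\ell\le N$, with $\pi_i(0)=i-1$ and $\om(\pi_i)\ge G(0,0;\pi_i(\ell),\ell)-m$. Let $S,S'$ be nonempty sets of sinks with $\max S<\min S'$ and $|S|+|S'|=j$. Suppose that at level $\ell$, all paths in all optimizers for $S'$ are weakly left of $\pi_1(\ell)$, and all paths in all optimizers for $S$ are weakly right of $\pi_j(\ell)$. Then
\[
Z(S)+Z(S')-Z(S\cup S')\le jm.
\]
\end{lemma}

\begin{proof}
Let $\beta_1\prec\dots\prec\beta_p$ be an optimizer for $S'$, and let $\alpha_1\prec\dots\prec\alpha_{j-p}$ be one for $S$.

Suppose that $\beta_p$ and $\alpha_1$ share a vertex in a row $u\ge\ell$. On the levels up to $u$, replace $\beta_p$ by $\beta_p\vee\alpha_1$ and $\alpha_1$ by $\beta_p\wedge\alpha_1$. The starting points do not change, and each family stays disjoint. By \eqref{E:modular} the total weight is the same, so both families are still optimizers. But the new $\beta_p$ is strictly right of $\pi_1(\ell)$ at level $\ell$, a contradiction. So the two families are disjoint from each other in all rows $u\ge\ell$.

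Now on the levels up to $\ell$, replace $\beta_i$ by $\beta_i\wedge\pi_i$ and $\alpha_i$ by $\alpha_i\vee\pi_{p+i}$. The values at level $\ell$ do not change. The new paths start at $0,\dots,j-1$. They are disjoint in the rows below $\ell$, since the $\pi_i$ are ordered and $\prec$ is preserved by termwise minima and maxima.

The path $\beta_i\vee\pi_i$ on $[0,\ell]$ ends at $\pi_i(\ell)$, so its weight is at most $\om(\pi_i)+m$. By \eqref{E:modular}, replacing $\beta_i$ therefore loses at most $m$. The same holds for each $\alpha_i$.
\end{proof}

\subsection{Small gaps at every scale}

\begin{lemma}\label{L:chain}
Let $(Q_e)$ be finitely many independent exponential variables. Let $\sW_1\supset\dots\supset\sW_I$ be sets of indices, where the rates in $\sW_i$ have sum at most $\la_i$. Let $0<m_1\le\dots\le m_I$. Then for every integer $h\ge1$,
\[
\P\big(\#\{e\in\sW_i:Q_e\le m_i\}\ge h\text{ for all }i\big)\le\Big(\la_Im_1\prod_{i<I}(1+\la_im_{i+1})\Big)^h.
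\]
\end{lemma}

\begin{proof}
A \emph{chain} is a partition of $\{1,\dots,I\}$ into intervals, together with an index $e\in\sW_v$ for each interval $[u,v]$. It is \emph{open} if $Q_e\le m_u$ for each of its intervals.

On the event in question there are $h$ open chains whose indices are all distinct. To build them, start with $h$ indices in $\{e\in\sW_1:Q_e\le m_1\}$. In passing from $i$ to $i+1$, keep those that lie in $\sW_{i+1}$, and replace the others by further elements of $\{e\in\sW_{i+1}:Q_e\le m_{i+1}\}$. A discarded index is never used again, since the $\sW_i$ decrease.

The probability that $Q_e\le m$ is at most $m$ times the rate of $Q_e$. By independence, the expected number of such $h$-tuples of chains is at most the $h$th power of
\[
\sum_{\text{partitions}}\ \prod_{[u,v]}\la_vm_u=\la_Im_1\prod_{i<I}(1+\la_im_{i+1}).\qedhere
\]
\end{proof}

\section{The bound for two arms}\label{S:two}

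\begin{theorem}\label{T:two}
Let $n=8^J$ and $N\ge n^2$. Then
\[
\P\,\Star_2(L,n^{-1/6},\xi,2n^{-1/3},N)\le Cn^{-1/3}.
\]
\end{theorem}

We may assume that $J$ is large. In this section and the next, put
\[
r=n^{-1/6},\qquad i_0=\lceil J/4\rceil,\qquad\ell_i=8^i,\qquad w_i=4^i.
\]
Suppose an arm of an $(L,r)$-star is within $\ell_i$ of $\xi\ell_i$ at level $\ell_i$. Then the right side of \eqref{E:star} at $u=\ell_i$ is at most
\[
m_i:=L+C2^{(3i-J)/2}.
\]
Note that $m_{i_0}\le C$. Also, for $i_0\le i\le J$ we have $L\le\ell_i^{1/3}$ and $r\le\ell_i^{-1/6}$. So every arm satisfies hypothesis (b) of Lemma \ref{L:straight} with $\ell=\ell_i$ and any $K\ge3$.

A failure of straightness at a scale near $n$ is far more likely than $n^{-1/3}$, so we cannot simply discard it. Instead we use that it is independent of the lower rows, which must already contain a star.

Let $s_{i_0}=0$, and let $s_i=\ell_{i-1}$ for $i>i_0$. For a large constant $B$ and $i_0\le i\le J$, set
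\[
K_i=B(J+4-i),\qquad\de_i=8K_i2^{-i}.
\]
Then $K_i\le\ell_i^{1/6}$, the $\de_i$ are small and decreasing, and $K_{i-1}w_{i-1}\le\frac5{16}K_iw_i$. Let $\mathsf F_i$ be the event that $\mathsf{Str}(\theta,s_i,\ell_i,K_i)$ fails for some $\theta\in\{\xi,\xi-\de_i,\xi+\de_i\}$. By Lemma \ref{L:straight} we can fix $B$ so that
\begin{equation}\label{E:F}
\P\mathsf F_i\le4^{i-J}/48.
\end{equation}

For $i_0\le I\le J$, let $\mathsf S_I$ be the event that there is an $(L,r)$-star with two arms and height $\ell_I$ such that
\begin{equation}\label{E:tube}
|\pi_p(\ell_i)-\xi\ell_i|\le K_iw_i,\qquad p=1,2,
\end{equation}
for all $i_0\le i\le I$. Let $\mathsf S_{i_0-1}$ be the whole space, and set $p_I=\P\mathsf S_I$. The events $\mathsf S_{i-1}$ and $\mathsf F_i$ depend on disjoint sets of rows, so they are independent.

\begin{lemma}\label{L:recursion}
For $i_0\le I\le J$,
\[
p_I\le C_1(J+4-I)2^{-I}+\sum_{i=i_0}^Ip_{i-1}\P\mathsf F_i,
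\]
where $C_1$ depends only on $\ka$ and $L$.
\end{lemma}

\begin{proof}
Use the construction of Section \ref{S:gaps} with the directions $\xi\pm\de_i$ for $i_0\le i\le I$, and with an auxiliary height $N\ge n^2$. Let $\ga_i^\pm$ be the geodesic from $(0,0)$ to the sink with direction $\xi\pm\de_i$. These geodesics are almost surely unique, and hence ordered according to their directions. Suppose that none of $\mathsf F_{i_0},\dots,\mathsf F_I$ occurs, and that the conclusion of Lemma \ref{L:exit} holds with $\ep=n^{-1/3}$. We claim that
\begin{equation}\label{E:outside}
K_iw_i\le\pm\big(\ga_i^\pm(\ell_i)-\xi\ell_i\big)\le16K_iw_i.
\end{equation}

We induct on $i$. We have $|\ga_i^\pm(s_i)-\xi s_i|\le5K_iw_i$. This is trivial for $i=i_0$. For $i>i_0$ it follows from \eqref{E:outside} at $i-1$, because $\ga_i^\pm$ lies between $\ga_{i-1}^-$ and $\ga_{i-1}^+$. Since $\de_is_i\le K_iw_i$, Lemma \ref{L:straight} applies to $\ga_i^\pm$ with direction $\xi\pm\de_i$. It gives
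\[
\big|\ga_i^\pm(\ell_i)-\xi\ell_i\mp\de_i(\ell_i-s_i)\big|\le\tfrac{11}2K_iw_i.
\]
As $\de_i(\ell_i-s_i)$ equals $7K_iw_i$ or $8K_iw_i$, this proves \eqref{E:outside}.

Now suppose that $\mathsf S_I$ also occurs. By \eqref{E:tube} and \eqref{E:outside}, Lemma \ref{L:splice} applies at level $\ell_i$ to the two sinks with directions $\xi\pm\de_i$. By Lemma \ref{L:plucker}(i), some gap between these sinks is at most $2m_i$. This holds for every $i_0\le i\le I$. By Proposition \ref{P:gaps} and Lemma \ref{L:chain} with $h=1$, the probability of these small gaps is at most
\[
C\de_Im_{i_0}\prod_{i=i_0}^{I-1}(1+C\de_im_{i+1})+o(1).
\]
The product is bounded, since
\[
\sum_{i=i_0}^J\de_im_{i+1}\le C\sum_{i=i_0}^J(J+4-i)\big(2^{-i}+2^{(i-J)/2}\big)\le C.
\]
Finally, $\P(\mathsf S_I\cap\mathsf F_i)\le\P(\mathsf S_{i-1}\cap\mathsf F_i)=p_{i-1}\P\mathsf F_i$. None of the terms in the lemma depends on $W$ or $N$, so the $o(1)$ errors can be dropped.
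\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Let $C_2=2C_1+2$. We show by induction that $p_I\le C_2(J+4-I)2^{-I}$ for $i_0\le I\le J$. If this holds for all smaller indices, then \eqref{E:F} gives
\begin{equation}\label{E:sum}
\sum_{i=i_0}^Ip_{i-1}\P\mathsf F_i\le4^{i_0-J}+\frac{C_2}{24}\,2^{-J}\sum_{u\ge0}(u+5)2^{-u}\le\Big(1+\frac{C_2}2\Big)2^{-J}.
\end{equation}
Lemma \ref{L:recursion} then gives the bound for $p_I$.

Now consider a star as in the theorem. If it satisfies \eqref{E:tube} for all $i_0\le i\le J$, then $\mathsf S_J$ occurs. Otherwise, let $i$ be the first index at which \eqref{E:tube} fails. Then $\mathsf S_{i-1}$ occurs, and both arms have $|\pi_p(s_i)-\xi s_i|\le\frac5{16}K_iw_i$. From level $s_i$ onwards, the arms satisfy (a), (b) and (c) of Lemma \ref{L:straight}. If $\mathsf F_i$ did not occur, that lemma would give $|\pi_p(\ell_i)-\xi\ell_i|\le\frac{13}{16}K_iw_i$ for both arms. So $\mathsf F_i$ occurs.

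The probability in the theorem is therefore at most $p_J+\sum_ip_{i-1}\P\mathsf F_i$. By \eqref{E:sum}, this is at most $C2^{-J}=Cn^{-1/3}$.
\end{proof}

\section{The bound for three arms}\label{S:three}

\begin{theorem}\label{T:three}
Let $n=8^J$ and $N\ge n^2$. Then
\[
\P\,\Star_3(L,n^{-1/6},\xi,2n^{-1/3},N)\le Cn^{-3/4}.
\]
\end{theorem}

The proof gives $n^{-1}$ up to a subpolynomial factor. Any exponent larger than $2/3$ is enough for our purposes, so here we can simply discard failures of straightness.

\begin{proof}
Set $K=J^2$ and $\de_i=8K2^{-i}$. Assume that $\mathsf{Str}(\theta,0,\ell_i,K)$ holds for all $i_0\le i\le J$ and all $\theta\in\{\xi,\xi\pm\de_i,\xi\pm\de_{i-1}\}$. This excludes an event of probability at most $CJe^{-cJ^2}$. The three arms of a star as in the theorem then satisfy
\begin{equation}\label{E:tube3}
|\pi_p(\ell_i)-\xi\ell_i|\le Kw_i,\qquad i_0\le i\le J.
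\end{equation}
It remains to bound the probability that there is a star of height $n$ satisfying \eqref{E:tube3}.

Use the construction of Section \ref{S:gaps} with the directions $\xi\pm\de_i$ for $i_0-1\le i\le J$, and with an auxiliary height that tends to infinity. Assume the conclusion of Lemma \ref{L:exit} with $M=2^J$ and $\ep=n^{-1/3}$. For a given $i\in[i_0,J]$, let $a<a'<b<d$ be the sinks with directions
\[
\xi+\de_{i-1},\qquad\xi+\de_i,\qquad\xi-\de_i,\qquad\xi-\de_{i-1}.
\]
Then $\Ga(a,a')$ and $\Ga(b,d)$ are gaps whose limiting rates are at least $c\de_i$. After excluding a further event of probability at most $CJe^{-cJ^2}+o(1)$, we may assume for every $i$ that both are at most $2^i=\ell_i^{1/3}$.

Consider a path in an optimizer for $\{a\}$, $\{d\}$, $\{a,a'\}$ or $\{b,d\}$. If it ends at sink $e$, its weight is at least $Z(e)-2^i$. So it satisfies (b) of Lemma \ref{L:straight} with $s=0$ and $\ell=\ell_i$. By Lemma \ref{L:exit} it also satisfies (c) with direction $\theta_e$. Hence at level $\ell_i$ it is within $Kw_i$ of $\theta_e\ell_i$. Since $|\theta_e-\xi|\ell_i\ge8Kw_i$, \eqref{E:tube3} shows that it passes to the right of all three arms if $e\in\{a,a'\}$, and to their left if $e\in\{b,d\}$. Lemma \ref{L:splice} gives
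\[
Z(a)+Z(b,d)-Z(a,b,d)\le3m_i,\qquad Z(a,a')+Z(d)-Z(a,a',d)\le3m_i.
\]

By Lemma \ref{L:plucker}(ii) and (iii), there are gaps $X_p,Y_q,X_{p'},Y_{q'}$ in $[a,d]$, all at most $3m_i$, with $p<q$ and $p'\ge q'$. The pairs $(p,q)$ and $(p',q')$ are different. So at least three distinct gaps in $[a,d]$ are at most $3m_i$.

By Proposition \ref{P:gaps} and Lemma \ref{L:chain} with $h=3$, this happens for all $i_0\le i\le J$ with probability at most
\[
\Big(C\de_Jm_{i_0}\prod_{i=i_0}^{J-1}(1+C\de_im_{i+1})\Big)^3+o(1).
\]
Here $\de_im_{i+1}\le CJ^2(2^{-i}+2^{(i-J)/2})$, so the product is at most $e^{C\log^2J}$. The whole probability is thus at most $Ce^{C\log^2J}8^{-J}+CJe^{-cJ^2}\le Cn^{-3/4}$.
\end{proof}

\section{The proof of Theorem \ref{T:main}}\label{S:proofs}

For an interval of times $I$, let $\mathsf H_j(L,\xi,\de,I)$ be the event that for every large enough $N$ there is $t\in I$ with $\om^t\in\Star_j(L,0,\xi,2\de,N)$.

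\begin{prop}\label{P:H}
For $\de\in(0,1/2)$ and $\tau>0$,
\begin{align}
\P\mathsf H_2(L,\xi,\de,[0,\tau])&\le C(\de+\tau),\label{E:H1}\\
\P\mathsf H_2(L,\xi,\de,[0,1])&\le C/\log(1/\de),\label{E:H2}\\
\P\mathsf H_3(L,\xi,\de,[0,1])&\le C\de^{5/4}.\label{E:H3}
\end{align}
\end{prop}

\begin{proof}
Let $N\ge\de^{-6}$, and let $D_j$ be the distance from $\om$ to $\Star_j(L,0,\xi,2\de,N)$. For $r\in[\de^{1/2},1]$, let $n$ be the largest power of $8$ with $n\le r^{-6}$. Then $r\le n^{-1/6}$, $\de\le n^{-1/3}$ and $N\ge n^2$. By \eqref{E:perturb} and Theorems \ref{T:two} and \ref{T:three},
\begin{equation}\label{E:codim}
\P(D_2\le r)\le Cr^2,\qquad\P(D_3\le r)\le Cr^{9/2}.
\end{equation}
Lemma \ref{L:hit}(i) with $r=\de^{1/2}$ and Lemma \ref{L:hit}(ii) with $r_0=\de^{1/2}$ give the three bounds for each fixed $N$. Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{L:reduce}
Almost surely, the following holds for all $t$ and $\xi$. Suppose $\om^t$ has $j$ rays with direction $\xi$, no two of which coalesce. Then for some integer $L$ and some choice of origin in $\Z^2$, the environment $\om^t$ contains an $(L,0)$-star of infinite height with $j$ arms, all with direction $\xi$.
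\end{lemma}

\begin{proof}
We work on the event that Corollary \ref{C:alltimes} holds for all integers $\ka,\tau$ and every choice of origin. The rays are disjoint above some level. Choose the origin so that this level is $j$, and so that the rays cross it at $j\le x_1<\dots<x_j$. Let $\pi_p$ start at $(p-1,0)$, go up to row $j-p$, go right to column $x_p$, go up to level $j$, and then follow the $p$th ray. These paths are disjoint.

Fix a large $\ell>j$ with $\xi\ell/2\ge x_j$. By Corollary \ref{C:alltimes}, for all large $N$ the geodesic from $(0,0)$ to $(\pi_p(N),N)$ crosses level $\ell$ in $[\xi\ell/2,2\xi\ell]$. Since weights are nonnegative,
\[
G(0,0;\pi_p(N),N)\le G(0,0;\lceil2\xi\ell\rceil,\ell)+G(x_p,j;\pi_p(N),N),
\]
where $G$ is computed in $\om^t$. The last term is the weight of $\pi_p|_{[j,N]}$. So the left side of \eqref{E:star} is bounded in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
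By Lemma \ref{L:reduce}, stationarity and countable unions, we may fix the origin and $L$, restrict to times in $[0,1]$ and directions in $[\ka^{-1},\ka]$, and consider infinite $(L,0)$-stars in place of rays. If such a star exists at a time in $I$ and its direction is within $\de$ of $\xi$, then $\mathsf H_j(L,\xi,\de,I)$ occurs.

For part 1, cover $E\cap[\ka^{-1},\ka]$ by intervals of radii $\de_i$ with $\sum_i1/\log(1/\de_i)$ arbitrarily small, and sum \eqref{E:H2}.

For part 2, let $\alpha>\dim E$. Cover $E\cap[\ka^{-1},\ka]$ by intervals with centres $\xi_i$ and radii $\de_i$, where $\sum_i\de_i^\alpha<\ep$. For each $i$, cover $[0,1]$ by $\lceil1/\de_i\rceil$ time intervals $I$ of length $\de_i$, and keep those for which $\mathsf H_2(L,\xi_i,\de_i,I)$ occurs. The kept intervals cover the times in question. By \eqref{E:H1}, the sum of the $\alpha$th powers of their lengths has expectation at most $C\ep$. Letting $\ep\to0$ shows that these times have dimension at most $\alpha$ almost surely.

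For part 3, cover $[\ka^{-1},\ka]$ by $C/\de$ intervals of radius $\de$. By \eqref{E:H3}, the probability of ever seeing a star with three arms in a common direction is at most $C\de^{1/4}$. Let $\de\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:busemann}]
Fix $t$, and let $v_n\to\infty$ in direction $\xi$. By Corollary \ref{C:alltimes}, every subsequential limit of the geodesics from $p$ to $v_n$ is a ray with direction $\xi$. Two such rays coalesce by Theorem \ref{T:main}.1, and so they are equal by uniqueness of finite geodesics. Thus the ray from $p$ exists, is unique, and is the limit of these geodesics. The rays from $p$ and $q$ share a vertex $z$. Hence $T^t(p,v_n)-T^t(q,v_n)=T^t(p,z)-T^t(q,z)$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fork}]
Let $A$ be the closed set of environments with two geodesics from the origin to level $N$ that meet only at the origin and end within $2\de N$ of $\xi N$. An environment with a $(\xi,\de)$-fork lies in $A$ for all large $N$. Membership in $A$ does not depend on $\om_{(0,0)}$, so the distance $D$ from $\om$ to $A$ is independent of $\om_{(0,0)}$.

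If an environment in $A$ has $\om_{(0,0)}\le1$, then deleting the origin from the right-hand geodesic gives a $(1,0)$-star. Therefore
\[
\P(D\le r)\,\P(\om_{(0,0)}\le1)\le\P(D_2\le r),
\]
with $D_2$ as in \eqref{E:codim} for $L=1$. We conclude as in the proof of Proposition \ref{P:H}.
\end{proof}

\begin{thebibliography}{BEM+25}

\bibitem[ADS24]{ADS} D.~Ahlberg, M.~Deijfen, and M.~Sfragara. From stability to chaos in last-passage percolation. \emph{Bull. Lond. Math. Soc.}, 56, 2024.

\bibitem[AHT26]{AHT} D.~Ahlberg, M.~Hillairet, and E.~Toropova. Noise sensitivity in last-passage percolation. arXiv:2601.05361, 2026.

\bibitem[BBO09]{BBO} P.~Biane, P.~Bougerol, and N.~O'Connell. Continuous crystal and Duistermaat-Heckman measure for Coxeter groups. \emph{Adv. Math.}, 221, 2009.

\bibitem[BEM+25]{BEMSS} E.~Bates, E.~Emrah, J.~Martin, T.~Sepp\"al\"ainen, and E.~Sorensen. Permutation invariance in last-passage percolation and the distribution of the Busemann process. Preprint, 2025.

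\bibitem[BFZ96]{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky. Parametrizations of canonical bases and totally positive matrices. \emph{Adv. Math.}, 122, 1996.

\bibitem[BGZ21]{BGZ} R.~Basu, S.~Ganguly, and L.~Zhang. Temporal correlation in last passage percolation with flat initial condition via Brownian comparison. \emph{Comm. Math. Phys.}, 383, 2021.

\bibitem[Bha25a]{Bha1} M.~Bhatia. Near-existence of bigeodesics in dynamical exponential last passage percolation. arXiv:2504.12293, 2025.

\bibitem[Bha25b]{Bha2} M.~Bhatia. Geodesic switches and exceptional times in dynamical Brownian last passage percolation. arXiv:2510.27589, 2025.

\bibitem[Bha26]{Bha3} M.~Bhatia. Geodesic traces in dynamical Brownian last passage percolation. arXiv:2609.35103, 2026.

\bibitem[BSS19]{BSS} R.~Basu, S.~Sarkar, and A.~Sly. Coalescence of geodesics in exactly solvable models of last passage percolation. \emph{J. Math. Phys.}, 60, 2019.

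\bibitem[Bus24]{Bus} O.~Busani. Non-existence of three non-coalescing infinite geodesics with the same direction in the directed landscape. Preprint, 2024.

\bibitem[CH14]{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.}, 195, 2014.

\bibitem[CHHM21]{CHHM} I.~Corwin, A.~Hammond, M.~Hegde, and K.~Matetski. Exceptional times when the KPZ fixed point violates Johansson's conjecture on maximizer uniqueness. arXiv:2101.04205, 2021.

\bibitem[Cou11]{Cou} D.~Coupier. Multiple geodesics with the same direction. \emph{Electron. Commun. Probab.}, 16, 2011.

\bibitem[Dau22]{Dau} D.~Dauvergne. Non-uniqueness times for the maximizer of the KPZ fixed point. arXiv:2202.01700, 2022.

\bibitem[DP26]{DP} D.~Dauvergne and O.~S. Pankratz. Geodesic networks and the disjointness gap in the directed landscape. arXiv:2602.09859, 2026.

\bibitem[DW09]{DW} A.~B. Dieker and J.~Warren. On the largest-eigenvalue process for generalized Wishart random matrices. \emph{ALEA}, 6, 2009.

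\bibitem[FOT11]{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda. \emph{Dirichlet forms and symmetric Markov processes}. De Gruyter, second edition, 2011.

\bibitem[FP05]{FP} P.~A. Ferrari and L.~P.~R. Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.}, 33, 2005.

\bibitem[FS20]{FS} W.-T. Fan and T.~Sepp\"al\"ainen. Joint distribution of Busemann functions in the exactly solvable corner growth model. \emph{Probab. Math. Phys.}, 1, 2020.

\bibitem[GH24]{GH} S.~Ganguly and A.~Hammond. Stability and chaos in dynamical last passage percolation. \emph{Commun. Amer. Math. Soc.}, 4, 2024.

\bibitem[GPS10]{GPS} C.~Garban, G.~Pete, and O.~Schramm. The Fourier spectrum of critical percolation. \emph{Acta Math.}, 205, 2010.

\bibitem[HPS97]{HPS} O.~H\"aggstr\"om, Y.~Peres, and J.~Steif. Dynamical percolation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33, 1997.

\bibitem[Joh00]{Joh00} K.~Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.}, 209, 2000.

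\bibitem[Joh03]{Joh03} K.~Johansson. Discrete polynuclear growth and determinantal processes. \emph{Comm. Math. Phys.}, 242, 2003.

\bibitem[JRS23]{JRS} C.~Janjigian, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Geometry of geodesics through Busemann measures in directed last-passage percolation. \emph{J. Eur. Math. Soc.}, 25, 2023.

\bibitem[LN96]{LN} C.~Licea and C.~M. Newman. Geodesics in two-dimensional first-passage percolation. \emph{Ann. Probab.}, 24, 1996.

\bibitem[LR10]{LR} M.~Ledoux and B.~Rider. Small deviations for beta ensembles. \emph{Electron. J. Probab.}, 15, 2010.

\bibitem[New95]{New} C.~M. Newman. A surface view of first-passage percolation. In \emph{Proceedings of the ICM (Z\"urich, 1994)}. Birkh\"auser, 1995.

\bibitem[OSZ14]{OSZ} N.~O'Connell, T.~Sepp\"al\"ainen, and N.~Zygouras. Geometric RSK correspondence, Whittaker functions and symmetrized random polymers. \emph{Invent. Math.}, 197, 2014.

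\bibitem[SS10]{SS} O.~Schramm and J.~Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Ann. of Math.}, 171, 2010.

\end{thebibliography}

\end{document}
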